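\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cV}{\mathcal V}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\subset}{\subseteq}

\title[A short proof of the Morse equation]
{A short proof of the Morse equation for combinatorial multivector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B30; Secondary 37B35, 57Q70, 55U15}
\keywords{combinatorial multivector field, Lefschetz complex, Morse
decomposition, Morse equation, Morse inequalities}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mrozek's Morse equation and Morse
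inequalities for combinatorial multivector fields, including the assertions on
attractor-repeller pairs and connections. The complex is dismantled by one rule:
delete a multivector with no incoming arrow if there is one, and otherwise
delete the highest remaining Morse set. The rank-nullity formula controls each
step. No index pairs, acyclic partitions or connection matrices have to be
constructed.
\end{abstract}

\maketitle

\section{Introduction}

Forman's discrete Morse theory \cite{Fo98a} bounds the Betti numbers of a cell
complex by the numbers of critical cells of an acyclic matching. In \cite{Fo98b}
Forman allowed closed paths and obtained inequalities in the spirit of Conley
\cite{Co78}. Mrozek \cite{Mr} replaced matched pairs by larger groups of cells,
called multivectors, and built a Conley theory for them. Its main theorem is the
Morse equation, which compares the homology of a complex with that of the sets
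in a Morse decomposition.

The original proof rests on index pairs, the independence of the Conley index
from the pair, additivity of the index, attractor-repeller duality, and an index
pair for each convex family of Morse sets. Lipi\'nski, Kubica, Mrozek and Wanner
\cite{LKMW} developed the corresponding theory for finite topological spaces.

The shortest earlier route known to us comes from connection matrix theory.
Mrozek and Wanner \cite{MW} enlarge a Morse decomposition to an acyclic
partition of the whole complex and obtain a poset filtered chain complex; see
also \cite{DLMS,DLS}. The Morse equation then follows from the exact sequences
of the filtration, or from a connection matrix. On this route one must show that
the Morse sets are locally closed, that the added multivectors have zero
homology, and that no cycle runs through several blocks, however it alternates
between Morse sets and added multivectors. One then orders the blocks.

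The purpose of this note is to show that these preparations can be dropped. We
delete one piece of the complex at a time, and only need to know that a next
piece exists. This is Lemma~\ref{lem:top}, which examines a single arrow into
the highest Morse set. The deleted pieces turn out to be the blocks of the
partition above, but nothing is proved about that partition. The same procedure
also produces the attractors in the refined form of the theorem.

The ingredients have clear precedents. Repeated deletion of sources is Kahn's
topological sorting \cite{Ka}, and Mrozek removes a maximal multivector to treat
acyclic fields with no critical multivectors \cite[Theorem 5.14]{Mr}. Cancelling
when possible, and otherwise removing a critical cell, is familiar from
algorithmic discrete Morse theory \cite{BL,HMMN}. The rank count in
Lemma~\ref{lem:split} is textbook algebra. Graphs whose vertices are multivectors
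are standard; see for instance \cite{TW}. Such a graph is considered already in
\cite[Section 11.1]{Mr} and set aside, in part because index pairs do not descend
to it. Our contribution is the deletion argument for an arbitrary Morse
decomposition.

Section~\ref{sec:main} describes the result and Section~\ref{sec:example} gives
an example. Sections~\ref{sec:prelim} and~\ref{sec:fields} contain the
definitions and two elementary facts. The proof is in Section~\ref{sec:morse},
and Section~\ref{sec:ext} adds two remarks. No result from the literature is
used in the proof.

\section{Main results}
\label{sec:main}

A multivector field partitions a Lefschetz complex $X$, that is, a finite basis
of a chain complex, into multivectors. These are the vertices of a directed
graph. An arrow joins a multivector to every other one that meets its closure,
and a loop marks each multivector with non-zero homology. A Morse decomposition
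is an ordered family of disjoint invariant sets such that each bi-infinite walk
either stays in one of them or descends from one to a lower one. Write $p_A(t)$
for the Poincar\'e polynomial of $A$. We prove the following result
\cite[Theorem 2.2]{Mr}.

\begin{thm}
\label{thm:main}
Every Morse decomposition $M_1,\dots,M_n$ of $X$ satisfies
\begin{equation}
\label{eq:morse}
  \sum_{i=1}^n p_{M_i}(t)=p_X(t)+(1+t)q(t),
\end{equation}
where the polynomial $q$ has non-negative coefficients. In particular,
$\sum_i\rank H^\kappa_k(M_i)\geq\rank H^\kappa_k(X)$ for all $k$.
\end{thm}

The detailed form \cite[Theorems 9.11 and 9.12]{Mr} splits $q$ into the
contributions of attractor-repeller pairs, shows that a non-zero contribution
forces a connection, and gives the strong Morse inequalities. We recover it in
Theorems~\ref{thm:pairs} and~\ref{thm:ineq}.

\section{An example}
\label{sec:example}

Let $X$ be the one-dimensional simplicial complex with vertices $a,b,c,d,e$ and
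edges $ab,bc,ca,ad,de$. Take the multivectors
\[
  \{a,ab\},\quad \{b,bc\},\quad \{c,ca\},\quad \{d,ad\},\quad \{e\},\quad \{de\}.
\]
The first three form a cycle; call their union $M_1$. The sets $M_2=\{e\}$ and
$M_3=\{de\}$ carry loops. The remaining arrows are $\{de\}\to\{e\}$ and
$\{de\}\to\{d,ad\}\to\{a,ab\}$.

Every multivector has an incoming arrow, so we first delete $M_3$. Now $\{d,ad\}$
has none, and it goes next. Then we delete $M_2$ and finally $M_1$. The Morse
equation reads $(1+t)+1+t=(1+t)+(1+t)\cdot 1$. Observe that the intermediate set
$X\setminus M_3$ is not invariant. Admitting such sets is what keeps each step
simple.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ranks and polynomials.}
Fix a coefficient ring $R$ with unity. Of the rank of the modules that occur we
use only that it is a non-negative integer and is additive in short exact
sequences. This property also underlies the count in \cite{Mr}, and it holds over
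every integral domain. For polynomials $f,g$ we write $f\succeq g$ if
$f-g=(1+t)q$, where $q$ has non-negative coefficients. Such relations can be added.

\subsection{Lefschetz complexes.}
A \emph{Lefschetz complex} is a finite graded set $X=\bigsqcup_{k\geq0}X_k$ of
\emph{cells} with a map $\kappa:X\times X\to R$ such that
$\partial x:=\sum_y\kappa(x,y)y$ is a differential of degree $-1$ on the free
module $R(X)$. If $\kappa(x,y)\neq0$, then $y$ is a \emph{facet} of $x$. A set is
\emph{closed} if it contains the facets of all its cells, and $\cl A$ is the
smallest closed set containing $A$. A set $A$ is \emph{proper} if
$\cl A\setminus A$ is closed. A difference $U=Y\setminus Y'$ of closed sets is
proper, since $\cl U\setminus U=\cl U\cap Y'$.

Let $A$ be proper. A facet of a cell of $A$ which itself has a facet in $A$
cannot lie in the closed set $\cl A\setminus A$, so it lies in $A$. Hence
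$\partial_Ax:=\sum_{y\in A}\kappa(x,y)y$ is a differential on $R(A)$, and $A$ is
a Lefschetz complex. We denote its homology by $H^\kappa(A)$ and put
$p_A(t):=\sum_k\rank H^\kappa_k(A)\,t^k$.

\begin{lem}
\label{lem:split}
Let $Y'\subset Y$ be closed and let $U=Y\setminus Y'$. Then
$p_U+p_{Y'}\succeq p_Y$. If $U$ is closed, then $p_U+p_{Y'}=p_Y$.
\end{lem}

\begin{proof}
For a proper $A$ let $c_A(t)$ and $b_A(t)$ be the generating polynomials of the
ranks of the graded modules $R(A)$ and $\im\partial_A$. By rank-nullity,
$p_A=c_A-(1+t)b_A$. Since $c_Y=c_U+c_{Y'}$, we get
\[
  p_U+p_{Y'}-p_Y=(1+t)(b_Y-b_U-b_{Y'}).
\]
The coordinate projection $R(Y)\to R(U)$ maps $\im\partial_Y$ onto
$\im\partial_U$ and kills the submodule $\im\partial_{Y'}$. Thus
$b_Y\geq b_U+b_{Y'}$ coefficientwise. If $U$ is closed, then
$\partial_Y=\partial_U\oplus\partial_{Y'}$ and equality holds.
\end{proof}

\section{Multivector fields and their dynamics}
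\label{sec:fields}

\subsection{Solutions and invariant sets.}
We recall the definitions of \cite{Mr}. A \emph{multivector} is a proper set $V$
with a cell $V^\star\in V$, called \emph{dominant}, such that
$V\subset\cl\{V^\star\}$. It is \emph{critical} if $H^\kappa(V)\neq0$. Fix a
\emph{multivector field} $\cV$, that is, a partition of $X$ into multivectors.
Unions of members of $\cV$ are called \emph{compatible}.

The graph $G_\cV$ has the cells as vertices. For each $V\in\cV$ it has arrows from
the other cells of $V$ to $V^\star$, arrows from $V^\star$ to the cells of
$\cl V\setminus V$, and a loop at $V^\star$ if $V$ is critical. A \emph{full
solution} is a bi-infinite walk $\varphi:\mathbb Z\to X$ in $G_\cV$. For a
compatible $A$, the set $\Inv A$ is the union of those $V$ for which a full
solution in $A$ passes through $V^\star$. We call $A$ \emph{invariant} if
$\Inv A=A$. The limit set $\omega(\varphi)$ is $\bigcap_k\Inv T_k$, where $T_k$ is
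the smallest compatible set containing $\varphi(j)$ for all $j\geq k$. The set
$\alpha(\varphi)$ is defined in the same way in negative time.

\subsection{The graph of multivectors.}
Let $\Gamma$ be the directed graph on $\cV$ with an arrow $V\to W$ when $V\neq W$
and $W\cap\cl V\neq\emptyset$, and with a loop at each critical multivector. From
now on, arrows are arrows of $\Gamma$. Directly from the definition,
\begin{equation}
\label{eq:closed}
  \text{a compatible set is closed if and only if no arrow leaves it.}
\end{equation}
An \emph{orbit} is a bi-infinite walk in $\Gamma$. It \emph{lies}, \emph{starts}
or \emph{ends} in $A$ if, respectively, all its terms, all its sufficiently early
terms or all its sufficiently late terms are subsets of $A$.

\begin{prop}
\label{prop:orbits}
The dominant cells of a full solution $\varphi$ trace an orbit, which visits the
same multivectors as $\varphi$. Every orbit arises in this way. For a compatible
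$A$, the set $\Inv A$ is the union of the orbits lying in $A$. Moreover,
$\alpha(\varphi)\subset A$ if and only if the orbit of $\varphi$ starts in $A$,
and $\omega(\varphi)\subset A$ if and only if it ends in $A$.
\end{prop}

\begin{proof}
In a solution, a non-dominant cell is followed by the dominant cell of its
multivector. Hence $W^\star$ can be the next dominant cell after $V^\star$ exactly
when $V\to W$. This gives the first three claims. For large $k$, the set $T_k$ is
the union of the multivectors that the orbit visits infinitely often in positive
time. Each of them lies on a closed walk within $T_k$, so
$\omega(\varphi)=\Inv T_k=T_k$. The case of $\alpha(\varphi)$ is the same.
\end{proof}

\section{Morse decompositions and the Morse equation}
\label{sec:morse}

\subsection{Morse decompositions.}
In \cite{Mr}, a \emph{Morse decomposition} of $X$ is a family of disjoint isolated
invariant sets $M_r$, the \emph{Morse sets}, indexed by a finite poset. Every full
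solution $\varphi$ must satisfy $\alpha(\varphi)\subset M_{r'}$ and
$\omega(\varphi)\subset M_r$ for some $r\leq r'$, and must lie in $M_r$ if $r=r'$.
Extend the order to a linear one and number the sets accordingly. By
Proposition~\ref{prop:orbits}, we then have:
\begin{itemize}
\item[(M1)] the sets $M_1,\dots,M_n$ are disjoint, and each is the union of the
orbits lying in it;
\item[(M2)] every orbit starts in some $M_j$ and ends in some $M_i$ with
$i\leq j$, and it lies in $M_i$ if $i=j$.
\end{itemize}
We use nothing else. In particular, isolation plays no role, and the proof will
show that each $M_i$ is proper. A Morse decomposition of an isolated invariant set
$S$ means in \cite{Mr} a Morse decomposition of the Lefschetz complex $S$ with the
restricted field. That case is therefore covered by taking $X=S$.

\subsection{The Morse equation.}
A \emph{source} of a compatible set $Y$ is a multivector in $Y$ which receives no
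arrow from any multivector in $Y$, itself included.

\begin{lem}
\label{lem:top}
Let $Y$ be a compatible set without sources which contains $M_1,\dots,M_i$ and is
disjoint from the other Morse sets. If $i\geq1$, then no arrow runs from
$Y\setminus M_i$ to $M_i$. If $i=0$, then $Y=\emptyset$.
\end{lem}

\begin{proof}
Since there are no sources, every multivector $V\subset Y$ is the last term of a
backward infinite walk in $Y$. Suppose $V\to W\subset M_i$. Prolong the walk to
$W$ and then, by (M1), forever inside $M_i$. The resulting orbit ends in $M_i$.
It lies in $Y$, so it cannot start in a higher Morse set. By (M2) it lies in
$M_i$, and hence $V\subset M_i$.

If $i=0$ and $Y\neq\emptyset$, a backward infinite walk repeats a vertex. This
gives a periodic orbit which avoids all Morse sets, contrary to (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Begin with $Y=X$ and $i=n$, and apply the following rule as long as possible.
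\begin{quote}
\emph{If $Y$ has a source $U$, delete $U$ from $Y$. Otherwise, if $i\geq1$,
delete $U=M_i$ from $Y$ and decrease $i$ by one.}
\end{quote}
By (M1), a source is not part of any Morse set contained in $Y$. Thus $Y$ always
contains $M_1,\dots,M_i$ and is disjoint from the other Morse sets. In either
case no arrow runs from $Y\setminus U$ to $U$, by the definition of a source or by
Lemma~\ref{lem:top}. So $Y$ remains closed by \eqref{eq:closed}, each $U$ is
proper, and Lemma~\ref{lem:split} gives
\begin{equation}
\label{eq:step}
  p_U\succeq p_Y-p_{Y\setminus U}.
\end{equation}
Each step decreases $i+\card Y$, so the procedure stops. At that point $i=0$ and
there is no source, so $Y=\emptyset$ by Lemma~\ref{lem:top}.

Add \eqref{eq:step} over all steps. The right sides telescope to $p_X$. On the
left each Morse set occurs once, and each source contributes zero because it has
no loop. Hence $\sum_ip_{M_i}\succeq p_X$, which is \eqref{eq:morse}. The last
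assertion follows because $(1+t)q$ has non-negative coefficients.
\end{proof}

\subsection{Attractor-repeller pairs and connections.}
We state the remaining definitions of \cite{Mr} in terms of $\Gamma$. This changes
nothing, by Proposition~\ref{prop:orbits} and because $\Gamma$ and $G_\cV$ allow
the same transitions between distinct multivectors. An \emph{attractor} in a
closed invariant set $Y$ is a set $\Inv N$, where $N\subset Y$ is compatible and
no arrow in $Y$ leaves $N$. For a \emph{repeller}, no arrow in $Y$ may enter $N$.
An attractor $A$ and a repeller $B$ form an \emph{attractor-repeller pair} in $Y$
if $A=\Inv(Y\setminus B)$ and $B=\Inv(Y\setminus A)$. The \emph{connection set}
$C(B,A)$ is the union of the orbits which start in $B$ and end in $A$. Put
\[
  A_i:=\bigcup_{r,r'\leq i}C(M_{r'},M_r),\qquad A_0:=\emptyset.
\]

\begin{thm}
\label{thm:pairs}
Assume, as in \cite{Mr}, that $X$ is invariant. For $i=1,\dots,n$ the set $A_i$ is
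closed and invariant, $(A_{i-1},M_i)$ is an attractor-repeller pair in $A_i$, and
\begin{equation}
\label{eq:pair}
  p_{M_i}(t)+p_{A_{i-1}}(t)=p_{A_i}(t)+(1+t)q_i(t),
\end{equation}
where $q_i$ has non-negative coefficients. The polynomial in \eqref{eq:morse} is
$q=\sum_iq_i$, and $q_i\neq0$ implies $C(M_i,A_{i-1})\neq\emptyset$.
\end{thm}

\begin{proof}
Let $Y_i$ be the set $Y$ just before $M_i$ is deleted. It has no source. Every
multivector has an outgoing arrow, as $X$ is invariant, and no arrow leaves $Y_i$.
Hence every multivector and every arrow in $Y_i$ belongs to an orbit lying in
$Y_i$. Such an orbit starts and ends in $M_1\cup\dots\cup M_i$, so
$Y_i\subset A_i$. Conversely, an orbit which starts in $M_r$ with $r\leq i$ never
leaves $Y_i$. Thus $A_i=Y_i$, and this set is closed and invariant.

Adding \eqref{eq:step} over the steps from $A_i$ to $A_{i-1}$ gives
\eqref{eq:pair}. The invariant set $X$ has no source, so $A_n=X$, and summing
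\eqref{eq:pair} over $i$ gives $q=\sum_iq_i$.

The sets $A_{i-1}$ and $M_i$ are disjoint and invariant. No arrow leaves
$A_{i-1}$, and by Lemma~\ref{lem:top} no arrow in $A_i$ enters $M_i$. So they are
an attractor and a repeller in $A_i$. By (M2), an orbit in $A_i$ lies in
$A_{i-1}$, or lies in $M_i$, or starts in $M_i$ and ends in $A_{i-1}$. Therefore
$\Inv(A_i\setminus M_i)=A_{i-1}$ and $\Inv(A_i\setminus A_{i-1})=M_i$.

If $C(M_i,A_{i-1})=\emptyset$, there are no orbits of the third kind. Since orbits
cover all multivectors and arrows in $A_i$, we get $A_i\setminus A_{i-1}=M_i$, and
no arrow leaves $M_i$. Then $M_i$ is closed, and $q_i=0$ by Lemma~\ref{lem:split}.
\end{proof}

\subsection{The Morse inequalities.}

\begin{thm}
\label{thm:ineq}
Let $m_k:=\sum_i\rank H^\kappa_k(M_i)$ and $\beta_k:=\rank H^\kappa_k(X)$. For
every $k\geq0$ we have $m_k\geq\beta_k$ and
\[
  m_k-m_{k-1}+\dots+(-1)^km_0\;\geq\;\beta_k-\beta_{k-1}+\dots+(-1)^k\beta_0.
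\]
\end{thm}

\begin{proof}
Write $q=\sum_ka_kt^k$ and $a_{-1}=0$. By \eqref{eq:morse},
$m_k-\beta_k=a_k+a_{k-1}\geq0$. Consequently
$\sum_{j\leq k}(-1)^{k-j}(m_j-\beta_j)=a_k\geq0$.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Generalized multivectors.}
Dominant cells served only to pass from $G_\cV$ to $\Gamma$. If multivectors are
arbitrary non-empty proper sets, as in \cite{MW}, the graph $\Gamma$ is still
defined. The proofs in Section~\ref{sec:morse} then apply without change to every
family satisfying (M1) and (M2).

\subsection{Closed and open invariant sets.}
The other theorem announced in \cite[Section 2]{Mr} was not needed above, but it
too can be read from $\Gamma$. It says that, for invariant $X$, an isolated
invariant set $A$ is an attractor exactly when it is closed, and a repeller
exactly when its complement is closed.

If $A$ is closed, take $N=A$ in the definition of an attractor. Conversely, let
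$A=\Inv N$, where no arrow leaves $N$, and let $V\to W$ with $V\subset A$. Join the
past of an orbit in $N$ through $V$ to the future of any orbit through $W$. The
new orbit lies in $N$, so $W\subset A$. Thus $A$ is closed by \eqref{eq:closed}.
Reversing the arrows gives the statement on repellers.

\end{document}
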